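\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tan}{Tan}

\title{An inverse Signorini problem for Lipschitz obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the determination of a Signorini obstacle with Lipschitz boundary from one boundary measurement of a finite energy solution. For the scalar model in every dimension, and for plane elasticity, we prove uniqueness for all Lipschitz obstacles and all data that are not constant, respectively rigid. For elasticity in dimension $n\ge3$, every Lipschitz obstacle is determined by a generic measurement. Every non-rigid measurement suffices if the boundaries are $C^1$ outside a set of zero capacity, and for $n=3$ it is enough that they have tangent planes outside such a set.
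\end{abstract}

\maketitle

\section{Introduction}

The Signorini conditions describe an elastic body which may touch a rigid obstacle and slide along it, but may not enter it. De Hoop, Lassas, Lu, Oksanen and Zhao \cite{HLLOZ} proved that a smooth obstacle enclosed in a smooth isotropic body is determined by one non-rigid boundary displacement and the resulting traction. Their proof uses that the solution is of class $H^2\cap C^1$ up to the obstacle. The direct problem, however, is well posed for every Lipschitz obstacle, and this regularity can be lost at a single corner. Here we treat the inverse problem for Lipschitz obstacles and $H^1$ solutions.

Throughout, $\Omega\subset\R^n$, $n\geq2$, is a bounded connected open set with Lipschitz boundary, and $\Gamma\subset\p\Omega$ is a relatively open set which meets every component of $\p\Omega$. An \emph{obstacle} is a possibly empty open set $O\subset\subset\Omega$, locally the subgraph of a Lipschitz function, such that $U=\Omega\setminus\ol O$ is connected. The outward unit normal of $U$, defined almost everywhere, is denoted by $\nu$.

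\subsection{The scalar model}
Given $f\in H^{1/2}(\p\Omega)$, consider
\begin{equation}\label{eq:scalar}
\Delta u=0\ \text{ in }U,\qquad u=f\ \text{ on }\p\Omega,\qquad
u\ge0,\ \ \p_\nu u\ge0,\ \ u\,\p_\nu u=0\ \text{ on }\p O.
\end{equation}
Its solution is by definition the minimizer of $\int_U|\nabla v|^2$ among all $v\in H^1(U)$ with $v=f$ on $\p\Omega$ and $v\ge0$ on $\p O$. A nonnegative constant is a solution for every obstacle, so some assumption on $f$ is needed.

\begin{theorem}\label{thm:scalar}
Let $n\ge2$ and let $f\in H^{1/2}(\p\Omega)$ be non-constant. Let $u_1,u_2$ solve \eqref{eq:scalar} for two Lipschitz obstacles $O_1,O_2$. If $\p_\nu u_1=\p_\nu u_2$ on $\Gamma$, then $O_1=O_2$.
\end{theorem}

\subsection{The elasticity system}
Let $\varepsilon(u)=\frac12(\nabla u+\nabla u^T)$ and $\sigma(u)=2\mu\varepsilon(u)+\lambda(\dv u)I$. We always assume that the Lam\'e coefficients are bounded measurable functions on $\R^n$, that $\mu$ is Lipschitz, and that $\mu$ and $2\mu+n\lambda$ have a positive lower bound. With subscripts for normal and tangential components, the Signorini problem is
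\begin{equation}\label{eq:elastic}
\begin{cases}
\dv\sigma(u)=0\ \text{ in }U,\qquad u=f\ \text{ on }\p\Omega,\\
\sigma(u)_\tau=0,\ \ u_\nu\le0,\ \ \sigma(u)_\nu\le0,\ \ u_\nu\,\sigma(u)_\nu=0\ \text{ on }\p O.
\end{cases}
\end{equation}
For $f\in H^{1/2}(\p\Omega;\R^n)$ its solution is the minimizer of $\int_U\sigma(v):\nabla v$ among all $v\in H^1(U;\R^n)$ with $v=f$ on $\p\Omega$ and $v\cdot\nu\le0$ a.e.\ on $\p O$. We write $\cR$ for the space of rigid motions $c+Ax$, $A^T=-A$, and for their traces. Uniqueness can fail when $f\in\cR$, see \cite{HLLOZ}.

A property holds \emph{quasi-everywhere} (q.e.) if it holds outside a set of zero $H^1$-capacity. The boundary $\p O$ \emph{has a tangent plane at} $y=(y',y_n)$ if a local graph function is differentiable at $y'$. It \emph{is $C^1$ at $y$} if, in suitable orthogonal coordinates, the Lipschitz constant of the graph function on $B(y',r)$ tends to zero with $r$.

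\begin{theorem}\label{thm:elastic}
Let $f\notin\cR$, and let $u_1,u_2$ solve \eqref{eq:elastic} for two Lipschitz obstacles $O_1,O_2$. Suppose that $\sigma(u_1)\nu=\sigma(u_2)\nu$ on $\Gamma$. Then $O_1=O_2$ in each of the following cases:
\begin{enumerate}
\item[(a)] $n=2$;
\item[(b)] $n=3$, $\lambda$ is H\"older continuous, and $\p O_1,\p O_2$ have tangent planes q.e.;
\item[(c)] $n\ge4$, $\lambda$ is H\"older continuous, and $\p O_1,\p O_2$ are $C^1$ q.e.
\end{enumerate}
\end{theorem}

Sets of $\sigma$-finite $\cH^{n-2}$ measure have zero capacity. Hence in every dimension the theorem covers $C^1$ obstacles, piecewise $C^1$ Lipschitz obstacles such as polyhedra, and convex obstacles. For generic data no condition beyond the Lipschitz property is needed.

\begin{theorem}\label{thm:generic}
Let $n\ge2$ and let $\lambda,\mu$ be smooth. For every Lipschitz obstacle $O$ there is a dense $G_\delta$ set $\mathcal G\subset H^{1/2}(\p\Omega;\R^n)$ with the following property. If $f\in\mathcal G$, then no other Lipschitz obstacle produces the same traction on $\Gamma$ as $O$ for the displacement $f$.
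\end{theorem}

\begin{remark}
We do not settle the case of arbitrary Lipschitz obstacles and arbitrary $f\notin\cR$ for elasticity in dimension $n\ge3$. For $n=3$, Proposition \ref{prop:criterion} shows what a counterexample would require: the two contact forces would have to share a singular part carried by points where a boundary has no tangent plane. In particular, uniqueness holds for all Lipschitz obstacles in $\R^3$ if one of the two contact forces is an integrable function.
\end{remark}

\begin{remark}
The assumption that $\Gamma$ meets every component of $\p\Omega$ serves only to ensure that all of $\p\Omega$ can be reached from $\Gamma$ within $\Omega\setminus(\ol{O_1}\cup\ol{O_2})$. In \cite{HLLOZ} this property is built into the definition of the set $G_0$. Whenever it holds, any nonempty open $\Gamma$ will do. Isotropy is used only for unique continuation, so Theorems \ref{thm:elastic} and \ref{thm:generic} also hold for strongly convex anisotropic tensors that are constant or real analytic.
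\end{remark}

As in \cite{HLLOZ}, we start from Schiffer's argument. The two solutions agree in the common exterior region $G$, and one wants to show that no work is done on the boundary of $\Omega\setminus(\ol G\cup\ol{O_2})$. For $H^1$ solutions the force on this boundary is only a distribution. Part of it may be carried by $\p O_1\cap\p O_2$, a set which can have positive capacity even when its area is zero. We show that this part is a measure dominated by the contact force, and that at a point of tangency the whole contact force goes to one of the two adjacent regions. Both facts follow from an $L^1$ estimate for the stress which loses a logarithm, the loss being recovered by averaging over scales. This is done in Section \ref{sec:split}. Theorems \ref{thm:scalar}, \ref{thm:elastic} and \ref{thm:generic} are proved in Sections \ref{sec:laplace}, \ref{sec:lame} and \ref{sec:generic}.

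\subsection{Related results}
Ben Abda, Chaabane, El Dabaghi and Jaoua \cite{BCEJ} studied identifiability and local stability for an unknown planar boundary arc carrying Signorini conditions. The closest work to ours is \cite{HLLOZ}, which proves Theorems \ref{thm:scalar} and \ref{thm:elastic} for smooth obstacles, coefficients and data. Zhao \cite{Zhao} recovered a smooth obstacle together with a gap function from the local Dirichlet-to-Neumann map. Wang \cite{Wang} proved double-logarithmic stability for $C^{2,\alpha}$ obstacles in the scalar model, and in homogeneous elasticity under a regularity hypothesis on the gradient.

Rough boundaries have been considered for linear boundary conditions. Rondi \cite{Rondi} treated non-smooth insulating defects in a conductor, and Aspri, Beretta and Rosset \cite[Remark 4.2]{ABR} note that Lipschitz regularity suffices for the uniqueness of a pressurized cavity. In those problems the flux or traction on the unknown boundary is prescribed, whereas here it is an unknown measure.

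Our main analytic input is the $L^2$ theory of the Neumann problem in Lipschitz domains \cite{JK,DKV,GSS}. The use of averaged Neumann functions follows a standard scheme, see \cite{CK}. That the $L^2$ theory yields H\"older estimates in three dimensions goes back to Dahlberg and Kenig \cite{DK}. Lemma \ref{lem:runge} is a Runge approximation argument; the density of the traces on $\p O$ alone was used for smooth obstacles in \cite{Zhao}.

\section{Preliminary constructions}\label{sec:prelim}

We treat the two models together. Solutions take values in $\R^d$, where $d=n$ for elasticity. In the scalar model $d=1$, $\sigma(u)=\varepsilon(u)=\nabla u$, and $\cR$ consists of the constants. A field is \emph{admissible} if it satisfies the constraint $v\cdot\nu\le0$, respectively $v\ge0$, a.e.\ on $\p O$. Put
\[
a_W(u,v)=\int_W\sigma(u):\nabla v\,dx,\qquad H=\{v\in H^1(U;\R^d): v|_{\p\Omega}=0\}.
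\]
By Korn's inequality $a_U$ is coercive on $H$. So the solution $u$ exists, is unique, and satisfies $a_U(u,v-u)\ge0$ for all admissible $v$ with $v|_{\p\Omega}=f$. Tractions on $\Gamma$ are understood in the weak sense.

A solution of $\dv\sigma(u)=0$ in a connected open set vanishes identically if it vanishes in a ball. For Lipschitz $\mu$ and bounded $\lambda$ this is proved in \cite{LNUW}. Extension by zero gives the same conclusion if the Cauchy data vanish on an open part of $\p\Omega$.

We use the following standard facts about capacity, see \cite[Sections 4.7, 4.8]{EG} and \cite[Section 6.4]{BS}. Functions in $H^1$ are identified with their quasi-continuous representatives, and q.e.\ point is then a Lebesgue point. A nonnegative element of $H^{-1}(\Omega)$ is a Radon measure which vanishes on sets of zero capacity and acts on $H_0^1(\Omega)$ by integration. If $Z\subset\Omega$ is compact and has zero capacity, then $C_c^\infty(\Omega\setminus Z)$ is dense in $H^1_0(\Omega)$.

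\begin{lemma}\label{lem:force}
There is a finite $\R^d$-valued measure $m$ on $\p O$, called the contact force, such that $|m|\in H^{-1}(\Omega)$ and
\begin{equation}\label{eq:force}
a_U(u,v)=\int v\cdot dm,\qquad v\in H_0^1(\Omega;\R^d).
\end{equation}
If $B\subset\Omega$ is open and $w\in H^1(B;\R^d)$ equals $u$ in $B\cap U$, then the scalar measure $w\cdot m$ vanishes in $B$.
\end{lemma}

\begin{proof}
Near each point of $\p O$ there is a basis $b_1,\dots,b_d$ of constant admissible vectors. Indeed, if $U$ lies above a graph with Lipschitz constant $L$, then $b\cdot\nu\le0$ whenever $b_n\ge L|b'|$. For a cutoff $\varphi\ge0$ supported in such a neighborhood, $v\mapsto a_U(u,\varphi vb_i)$ is a nonnegative element of $H^{-1}(\Omega)$ supported on $\p O$. A partition of unity gives the first claim. If $\varphi\in C_c^\infty(B)$ and $|\varphi|\le1$, then both $(1\pm\varphi)u$ are admissible. Hence $0=a_U(u,\varphi u)=\int\varphi w\cdot dm$.
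\end{proof}

Now let $O_1,O_2$ be obstacles whose solutions $u_1,u_2$ have the same datum $f$ and the same traction on $\Gamma$. Let $m_1,m_2$ be the contact forces and $U_j=\Omega\setminus\ol{O_j}$. Define
\begin{align*}
G&=\text{the union of the components of $U_1\cap U_2$ whose closure meets $\Gamma$},\\
S&=\p G\cap U_2\subset\p O_1.
\end{align*}
Each component of $\p\Omega$ has a connected one-sided neighborhood in $U_1\cap U_2$. Therefore $G$ has finitely many components and $\Omega\setminus G$ is compact. By unique continuation, $u_1=u_2$ in $G$.

\begin{lemma}\label{lem:S}
Every point of $S$ has a neighborhood $B\subset U_2$ with $B\cap G=B\cap U_1$ and $B\cap S=B\cap\p O_1$. The measure $u_2\cdot m_1$ vanishes on $S$, and
\begin{equation}\label{eq:S}
a_G(u_2,\psi)=\int_S\psi\cdot dm_1,\qquad\psi\in C_c^\infty(U_2;\R^d).
\end{equation}
\end{lemma}

\begin{proof}
Choose $B\subset U_2$ so that $B\cap U_1$ is connected. This set meets $G$, so it is contained in $G$. The remaining claims follow in $B$ from Lemma \ref{lem:force} applied to $u_1$, with $w=u_2$. In $U_2\setminus S$ the function $1_G$ is locally constant, so a partition of unity gives \eqref{eq:S}.
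\end{proof}

\begin{lemma}\label{lem:energy}
Let $f\notin\cR$.
\begin{enumerate}
\item[(i)] If $U_2\subset\ol G$, then $O_1=O_2$.
\item[(ii)] Let $V\subset U_2$ be open, with $V\subset\subset\Omega$. Suppose that there are a compact set $Z\subset\Omega$ of zero capacity, a Borel set $S'\subset S$ and a bounded scalar Borel function $\theta$ such that
\begin{equation}\label{eq:balance}
a_V(u_2,\psi)=\int\theta\,\psi\cdot dm_2-\int_{S'}\psi\cdot dm_1,\qquad\psi\in C_c^\infty(\Omega\setminus Z;\R^d).
\end{equation}
Then $V=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
The strain $\varepsilon(u_j)$ cannot vanish in a ball. Otherwise $u_j$ would be rigid there, hence in $U_j$, and $f$ would lie in $\cR$.

(i) The open set $O_1$ misses $\ol G$. Thus $O_1\subset\ol{O_2}$, which gives $O_1\subset O_2$ and $G=U_2$. Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $\ol{O_2}$. By Lemma \ref{lem:force}, $a_{U_j}(u_j,\zeta u_j)=0$ for $j=1,2$. Subtracting, we get $a_{U_1\setminus U_2}(u_1,u_1)=0$. So the open set $O_2\setminus\ol{O_1}$ is empty, and $O_2\subset O_1$.

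(ii) Both sides of \eqref{eq:balance} are continuous on $H_0^1(\Omega;\R^d)$, so the identity holds on this space. Take for $\psi$ an $H^1$ extension of $u_2$, multiplied by a cutoff equal to $1$ near $\ol V$. The right side vanishes by Lemmas \ref{lem:force} and \ref{lem:S}. Hence $\varepsilon(u_2)=0$ in $V$.
\end{proof}

\section{Splitting of the contact force}\label{sec:split}

In this section $n\ge3$ and the coefficients are H\"older continuous. Solutions are then $C^1$ in the interior, with the usual gradient estimate. We fix one obstacle $O$, with solution $u$ and contact force $m$.

A \emph{chart} at $y_0\in\p O$ consists of orthogonal coordinates, a function $\gamma:\R^{n-1}\to\R$ with Lipschitz constant $L$, and a radius $r_0\le1$ with the following property. If $t=x_n-\gamma(x')$, the set $\{|x'-y_0'|<10r_0,\ |t|<10r_0\}$ is relatively compact in $\Omega$, and $U$ is given there by $t>0$. The map $x\mapsto(x',t)$ is bi-Lipschitz and preserves volume. For $y$ on the graph put
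\begin{gather*}
Q(y,r)=\{|x'-y'|<r,\ 0<t<r\},\qquad\Delta(y,r)=\{|x'-y'|<r,\ t=0\},\\
B_0=\{|x'-y_0'|<r_0,\ |t|<r_0\}.
\end{gather*}
Constants $C$ may depend on the domains, the chart and the coefficients. We call $v\in H^1(Q(y,r))$ \emph{free in} $Q(y,r)$ if it is a weak solution there with zero traction on $\Delta(y,r)$. A function $\omega\ge0$ is \emph{$\kappa$-Carleson} if $\int_{Q(y,r)}\omega\le\kappa r^{n-1}$ for all $y$ on the graph and all $r>0$.

\subsection{Traction-free solutions}
We use the following result, due to Jerison and Kenig \cite{JK} for the Laplacian and to Geng, Shen and Song \cite[Theorem 1.1]{GSS} for strongly convex H\"older continuous elasticity tensors. If $v$ is an $H^1$ solution in a bounded Lipschitz domain $D$ with connected boundary, with traction $g\in L^2(\p D)$, then for some $\varrho\in\cR$
\begin{equation}\label{eq:NT}
\|(\nabla(v-\varrho))^*\|_{L^2(\p D)}\le C\|g\|_{L^2(\p D)}.
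\end{equation}
Here $^*$ denotes the nontangential maximal function. For $D$ of unit size, $C$ depends only on the Lipschitz character of $D$ and on the ellipticity and H\"older bounds. The periodicity assumed in \cite{GSS} can be arranged by rescaling and changing the coefficients away from $D$.

\begin{lemma}\label{lem:carleson}
Let $\omega$ be $\kappa$-Carleson.
\begin{enumerate}
\item[(i)] If $y\in\Delta(y_0,5r_0)$, $r\le2r_0$ and $v$ is free in $Q(y,2r)$, then
\[
\int_{Q(y,r)}\omega|\nabla v|^2\le\frac{C\kappa}{r}\int_{Q(y,2r)}|\nabla v|^2.
\]
\item[(ii)] Let $E\subset Q(y_0,r_0)\cap Q(y,R)$ be measurable, where $R\le r_0$. Let $E'$ be its $\vartheta R$-neighborhood, where $0<\vartheta\le1$. If $v\in H^1(U)$ and $a_U(v,\psi)=0$ for all $\psi\in C_c^\infty(E'\cap\Omega)$, then
\[
\int_E\omega|\nabla v|\le C_\vartheta\,\kappa R^{n/2-1}\|\nabla v\|_{L^2(U\cap E')}.
\]
\end{enumerate}
\end{lemma}

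\begin{proof}
(i) Rescale to $r=1$. The domains $Q(y,s)$, $3/2<s<2$, have Lipschitz character controlled by $L$. By the coarea formula we can choose $s$ so that the traction $g$ of $v$ on $\p Q(y,s)$ satisfies $\|g\|_{L^2}\le C\|\nabla v\|_{L^2(Q(y,2))}$. The left side of \eqref{eq:NT} controls $\|\nabla(v-\varrho)\|_{L^2(Q(y,s))}$, so the constant matrix $\nabla\varrho$ obeys the same bound as $g$. Therefore $\|(\nabla v)^*\|_{L^2(\p Q(y,s))}\le C\|\nabla v\|_{L^2(Q(y,2))}$. Now apply Carleson's embedding inequality to the measure $\omega1_{Q(y,1)}dx$.

(ii) Let $r=c\vartheta R$ with $c=c(L)$ small. Cover $E\cap\{t<r\}$ by at most $C_\vartheta$ boxes $Q(z,r)$ with $\ol{Q(z,2r)}\subset E'$, and apply (i). On the rest of $E$ use the interior gradient estimate. This gives $\int_E\omega|\nabla v|^2\le C_\vartheta\kappa R^{-1}\|\nabla v\|^2_{L^2(U\cap E')}$. Since $\int_E\omega\le\kappa R^{n-1}$, the Cauchy--Schwarz inequality finishes the proof.
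\end{proof}

We call a chart \emph{regular} if there are $C,\beta>0$ such that
\begin{equation}\label{eq:decay}
\int_{Q(y,s)}|\nabla v|^2\le C\Big(\frac sr\Big)^{n-2+2\beta}\int_{Q(y,r)}|\nabla v|^2
\end{equation}
whenever $y\in\Delta(y_0,r_0)$, $0<s<r\le r_0$ and $v$ is free in $Q(y,r)$.

\begin{lemma}\label{lem:regular}
Every chart is regular in the scalar model, and also in elasticity when $n=3$. In any dimension a chart is regular if $L\le L_0$, where $L_0>0$ depends only on $n$ and the ellipticity bounds.
\end{lemma}

\begin{proof}
In the scalar model, pass to the coordinates $(x',t)$ and reflect evenly. The De Giorgi--Nash theorem, with the Caccioppoli and Poincar\'e inequalities, gives \eqref{eq:decay}.

Let $n=3$. Put $r_k=2^{-k}r$, $\alpha_k=r_k^{-1}\int_{Q(y,r_k)}|\nabla v|^2$ and $A_k=\sum_{j\ge k}\alpha_j$. The weight $\omega(x)=|x-y|^{-1}$ is $C$-Carleson, and $\sum_jr_j^{-1}1_{Q(y,r_j)}\le C\omega$. Lemma \ref{lem:carleson}(i) gives $A_{k+1}\le C\alpha_k=C(A_k-A_{k+1})$. Hence $\alpha_k\le A_k\le(\frac C{C+1})^k(C+1)\alpha_0$, which is \eqref{eq:decay}.

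Finally let $L\le1$. In the coordinates $(x',t)$, the coefficients of $a_U$ on $Q(y,r)$ differ from the constant elasticity tensor at $y$ by at most $\delta=CL+o(1)$ as $r\to0$. Let $h$ solve the constant coefficient system in this cylinder, with zero traction on the bottom and $h=v$ on the other faces. Korn's inequality gives $\|\nabla(v-h)\|_{L^2}\le C\delta\|\nabla v\|_{L^2}$. Since $h$ is smooth up to the flat bottom,
\[
\int_{Q(y,s)}|\nabla v|^2\le C\big((s/r)^n+\delta^2\big)\int_{Q(y,r)}|\nabla v|^2,
\]
with $C$ depending only on $n$ and ellipticity. For small $L$ and $r$, iteration with a fixed small ratio $s/r$ gives \eqref{eq:decay} with $\beta=1/2$. The remaining radii only affect the constant.
\end{proof}

\subsection{An $L^1$ estimate for the Signorini solution}

\begin{proposition}\label{prop:L1}
Consider a regular chart and a compact set $F\subset B_0$. For large integers $N$, let $\omega_N$ be $\kappa$-Carleson functions which vanish outside $F\cap U$ and satisfy $\omega_N\le M4^N$. Then
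\[
\limsup_{N\to\infty}\frac1N\int_U\omega_N|\nabla u|\le C\kappa\,|m|(F),
\]
where $C$ is independent of $F$, $\kappa$ and $M$.
\end{proposition}

\begin{proof}
\emph{Step 1: averaged Neumann functions.} Fix $y\in\Delta(y_0,r_0)$ and a unit vector $e\in\R^d$. Write $Q_r=Q(y,r)$, and let $(v)_r$ be the mean of $v$ over $Q_r$. For small $s$ define $\Phi_s\in H$ by $a_U(\Phi_s,v)=e\cdot(v)_s$ for $v\in H$. We claim that
\begin{equation}\label{eq:Phi}
\|\nabla\Phi_s\|_{L^2(U)}\le Cs^{1-n/2},\qquad\|\nabla\Phi_s\|_{L^2(U\setminus Q_r)}\le Cr^{1-n/2}\quad(s\le r\le r_0).
\end{equation}
Sobolev's inequality gives $|(v)_r|\le Cr^{1-n/2}\|\nabla v\|_{L^2(U)}$ for $v\in H$, and the first bound follows. For the second, let $Y\in L^2(U;\R^{d\times n})$ vanish in $Q_r$, and let $v\in H$ satisfy $a_U(v,\psi)=\int Y:\nabla\psi$ for $\psi\in H$. Then $\|\nabla v\|_{L^2}\le C\|Y\|_{L^2}$ and $v$ is free in $Q_r$. By \eqref{eq:decay} and Poincar\'e's inequality,
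\[
|(v)_{\rho'}-(v)_\rho|\le Cr^{1-n/2}(\rho/r)^\beta\|Y\|_{L^2},\qquad\rho/2\le\rho'\le\rho\le r.
\]
Summing over dyadic $\rho$ gives $|\int Y:\nabla\Phi_s|=|e\cdot(v)_s|\le Cr^{1-n/2}\|Y\|_{L^2}$. This proves \eqref{eq:Phi}.

Let $r_k=2^{-k}r_0$ and $s=r_{l+2}$. For $0\le k\le l$, use \eqref{eq:Phi} with $r=r_k/4$, together with either Lemma \ref{lem:carleson}(ii) or the bound $\omega_N\le M4^N$. We obtain
\[
\int_{Q_{r_k}\setminus Q_{r_{k+1}}}\omega_N|\nabla\Phi_s|\le C\min\{\kappa,\,M4^Nr_k\}.
\]
In the same way, the integral over $U\setminus Q_{r_0}$ is at most $C\kappa$, and the integral over $Q_{2s}$ is at most $CM4^Ns$. Splitting the sum at $k=2N$, we conclude that
\begin{equation}\label{eq:PhiL1}
\limsup_{l\to\infty}\int_U\omega_N|\nabla\Phi_s|\le C(\kappa N+M).
\end{equation}

\emph{Step 2: duality.} Let $F_\eta\subset B_0$ be the open $\eta$-neighborhood of $F$, with $\eta$ small. Define $u'\in H$ by $a_U(u',v)=\int_{F_\eta}v\cdot dm$ for $v\in H$. Then $a_U(u-u',\psi)=0$ for $\psi\in C_c^\infty(F_\eta)$. By Lemma \ref{lem:carleson}(ii), $\int\omega_N|\nabla(u-u')|$ is bounded independently of $N$.

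Let $Y=\omega_N\nabla u'/|\nabla u'|$, with $Y=0$ where $\nabla u'=0$. Let $w\in H$ satisfy $a_U(w,\psi)=\int Y:\nabla\psi$ for $\psi\in H$. Since $e\cdot(w)_s=\int Y:\nabla\Phi_s$, estimate \eqref{eq:PhiL1} gives $|w|\le C(\kappa N+M)$ q.e.\ on $\Delta(y_0,r_0)$. Therefore
\[
\int_U\omega_N|\nabla u'|=a_U(w,u')=\int_{F_\eta}w\cdot dm\le C(\kappa N+M)\,|m|(F_\eta).
\]
Divide by $N$, let $N\to\infty$, and then let $\eta\to0$.
\end{proof}

\subsection{The force on a part of the body}
Let $W\subset U$ be an open set such that $\p W\cap U$ lies on the boundary of a bounded Lipschitz open set. By \cite[Proposition 3.62]{AFP}, $1_W$ has bounded variation and $|D1_W|\le\cH^{n-1}|_{\p W}$. In particular,
\begin{equation}\label{eq:ahlfors}
|D1_W|(U\cap Q(y,r))\le Cr^{n-1}.
\end{equation}
The stress $\sigma=\sigma(u)$ is continuous and divergence free in $U$. Mollifying it, we see that
\begin{equation}\label{eq:BV}
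\int_U\sigma:Dh=0\quad\text{for all $h\in BV(U;\R^d)$ with compact support in $U$.}
\end{equation}
Thus the measure $\tau_W=-\sigma D1_W$ on $U$ satisfies $a_W(u,\psi)=\int\psi\cdot d\tau_W$ for $\psi\in C_c^\infty(U)$. \emph{We assume that $\tau_W$ has finite total mass.} Then
\begin{equation}\label{eq:T}
T_W(\psi)=a_W(u,\psi)-\int_U\psi\cdot d\tau_W,\qquad\psi\in C_c^\infty(\Omega;\R^d),
\end{equation}
defines a distribution supported on $\p O$. It is the force exerted by the obstacle on $W$. The set $U\setminus\ol W$ satisfies the same assumptions, and
\begin{equation}\label{eq:complement}
\tau_{U\setminus\ol W}=-\tau_W,\qquad T_W+T_{U\setminus\ol W}=m.
\end{equation}

\begin{proposition}\label{prop:dominated}
In the neighborhood $B_0$ of a regular chart, $T_W$ is a measure and $|T_W|\le C|m|$.
\end{proposition}

\begin{proof}
Let $\psi\in C_c^\infty(B_0;\R^d)$, $F=\supp\psi$ and $g=1_W$. Passing to the coordinates $(x',t)$ changes $|Dg|$ by at most a bounded factor. Fix a smooth probability density $\eta$ with compact support in $\{|z'|<1,\ 1<s<2\}$. For small $\delta$ define, in these coordinates,
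\[
\chi_\delta(x')=\int g(x'+\delta z',\delta s)\,\eta(z',s)\,dz'ds,\qquad\varphi_\delta=\min\{1,(t/\delta-1)_+\}.
\]
Regard them as functions of $x$, and put
\[
R_\delta=(1-\varphi_\delta)\nabla\chi_\delta+(g-\chi_\delta)\nabla\varphi_\delta.
\]
Adding \eqref{eq:force} with $v=\chi_\delta\psi$ and \eqref{eq:BV} with $h=\varphi_\delta(g-\chi_\delta)\psi$, we find
\begin{equation}\label{eq:identity}
\int_U\big(\chi_\delta+\varphi_\delta(g-\chi_\delta)\big)\sigma:\nabla\psi-\int_U\varphi_\delta\psi\cdot d\tau_W=\int\chi_\delta\psi\cdot dm-\int_U\psi\cdot\sigma R_\delta.
\end{equation}
As $\delta\to0$, the left side tends to $T_W(\psi)$ by dominated convergence.

The function $R_\delta$ vanishes for $t>2\delta$, and $|R_\delta|\le C/\delta$. Poincar\'e's inequality on the cylinder $P=\{|z'-x'|<2\delta,\ \delta<t<2\delta\}$ gives
\[
|\nabla\chi_\delta(x')|\le C\delta^{-n}|Dg|(P),\qquad\int_{P\cap\{|z'-x'|<\delta\}}|g-\chi_\delta|\le C\delta|Dg|(P).
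\]
Integrating these bounds in $x'$, we obtain for $r\ge\delta$
\[
\int_{F\cap Q(y,r)}|R_\delta|\le C|Dg|\big(U\cap Q(y,4r)\cap\{\delta<t<2\delta\}\big).
\]
For dyadic $\delta$ these layers are disjoint. By \eqref{eq:ahlfors}, the sum over dyadic $\delta\le r$ is at most $Cr^{n-1}$. The dyadic $\delta>r$ contribute at most $\sum Cr^n/\delta\le Cr^{n-1}$. Hence
\[
\omega_N=1_{F\cap U}\sum_{k=N+1}^{2N}|R_{2^{-k}}|
\]
is $C$-Carleson, with $C$ independent of $N$ and $F$, and $\omega_N\le C4^N$. Average \eqref{eq:identity} over $\delta=2^{-k}$, $N<k\le2N$, and apply Proposition \ref{prop:L1}. Since $0\le\chi_\delta\le1$, we get $|T_W(\psi)|\le C\|\psi\|_\infty|m|(\supp\psi)$. So $T_W$ is a measure with $|T_W|\le C|m|$ on open sets, and hence on Borel sets.
\end{proof}

Let $\Tan(W)$ be the set of $y\in\p O$ which can be approached from $W$ only tangentially:
\[
\dist(x,\p O)=o(|x-y|)\quad\text{as }x\to y,\ x\in W.
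\]
It includes the points of $\p O\setminus\ol W$.

\begin{proposition}\label{prop:cusp}
In the neighborhood $B_0$ of a regular chart, $T_W=0$ on $\Tan(W)$ and $T_W=m$ on $\Tan(U\setminus\ol W)$.
\end{proposition}

\begin{proof}
By \eqref{eq:complement} it suffices to prove the first claim. For integers $j\ge1$ and $k>1/r_0$, the sets
\[
F_{j,k}=\{y\in\Delta(y_0,r_0):\ t\le|x'-y'|/j\ \text{ for all }x\in W\cap Q(y,1/k)\}
\]
are relatively closed and increase with $k$. Moreover $\Tan(W)\cap B_0=\bigcap_j\bigcup_kF_{j,k}$. Every Borel subset of this set is approximated from inside, in $|m|$-measure, by compact sets $F$ such that for each $j$ one has $F\subset F_{j,k}$ for some $k$. By Proposition \ref{prop:dominated}, it is enough to prove $T_W(F)=0$ for such an $F$.

Fix $j$ and a corresponding $k$, and put $r=1/k$ and $\rho(x)=\min_{y\in F}|x'-y'|$. Then
\begin{equation}\label{eq:cusp}
t\le\rho/j\quad\text{in }W\cap\{\rho<r,\ 0<t<r\}.
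\end{equation}
Let $\eta_N(\rho)$ equal $1$ for $\rho\le4^{-N}$, equal $0$ for $\rho\ge2^{-N}$, and be affine in $\log\rho$ in between. Let $\zeta\in C_c^\infty(-r,r)$ equal $1$ near $0$, and let $e$ be a unit vector. For large $N$, the Lipschitz fields $\psi_N=\eta_N(\rho)\zeta(t)e$ are supported in a fixed compact subset of $B_0$. By mollification they may be used in \eqref{eq:T}.

By \eqref{eq:cusp}, for large $N$ we have $\zeta(t)=1$ near $W\cap\supp\psi_N$. Hence $|\nabla\psi_N|\le C\omega_N/N$ a.e.\ in $W$, where
\[
\omega_N=\rho^{-1}\,1_{\{4^{-N}<\rho<2^{-N},\ 0<t\le\rho/j\}}.
\]
The integral of $\omega_N$ over each vertical line is at most $1/j$. So $\omega_N$ is $(C/j)$-Carleson, and $\omega_N\le4^N$. Proposition \ref{prop:L1} gives $\limsup_N|a_W(u,\psi_N)|\le C|m|(\p O)/j$.

The fields $\psi_N$ converge boundedly to $1_{\{\rho=0\}}\zeta(t)e$. This limit equals $1_Fe$ on $\p O$. By \eqref{eq:cusp} it vanishes on $\ol W\cap U$, which carries $\tau_W$. Passing to the limit in \eqref{eq:T}, we obtain $|e\cdot T_W(F)|\le C|m|(\p O)/j$. Now let $j\to\infty$.
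\end{proof}

\section{The inverse problem for the Laplace equation}\label{sec:laplace}

We return to the two obstacles of Section \ref{sec:prelim}. In the plane there is a topological argument, which applies to both models and does not use Section \ref{sec:split}.

\begin{proposition}\label{prop:plane}
If $n=2$ and $f\notin\cR$, then $O_1=O_2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:energy}(i), it suffices to show that $U_2\setminus\ol G$ is empty. Suppose that $V$ is a component of it. Then $V\subset\subset\Omega$, and $S'=\p V\cap U_2$ is contained in $S$.

The set $\p O_1$ is a finite union of disjoint Jordan curves. So each component of $\p O_1\cap U_2$ is a Jordan curve or an open arc with endpoints on $\p O_2$. By Lemma \ref{lem:S}, $S$ is a union of such components. Each of them has a single component of $G$ on one side, and a single component of $U_2\setminus\ol G$ on the other. Thus $S'$ is also a union of such curves.

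We claim that $S'$ consists of finitely many curves. Otherwise, since $G$ has finitely many components, there are distinct curves $c_0,c_1,c_2,\dots$ lying between $V$ and the same component $G'$ of $G$. For $k\ge1$ choose a loop $\ell_k$ which crosses $c_0$ and $c_k$ once each, and otherwise stays in $V\cup G'$. Each $c_j$ is a locally flat curve which is closed as a subset of $U_2$. So intersection with $c_j$ modulo $2$ is a linear form on $H_1(U_2;\mathbb Z/2)$. For $j,k\ge1$ its value on $\ell_k$ is $\delta_{jk}$. Hence this homology group is infinite, which is impossible for a domain bounded by finitely many disjoint Jordan curves.

The set $Z$ of endpoints of the curves in $S'$ is therefore finite, and has zero capacity. Each $y\in\p O_2\setminus Z$ has a neighborhood $B$ disjoint from $\ol{S'}$ such that $B\cap U_2$ is connected. Then $B\cap U_2$ is either contained in $V$ or disjoint from $V$. Put $\theta(y)=1$ in the first case and $\theta(y)=0$ in the second. For $\psi$ supported in $B$, \eqref{eq:balance} follows from \eqref{eq:force}. Near a point of $S'$ we have $1_V=1-1_G$ a.e., so \eqref{eq:balance} follows from \eqref{eq:S}. Near all other points of $\Omega\setminus Z$ both sides vanish. Lemma \ref{lem:energy}(ii) now gives $V=\emptyset$, a contradiction.
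\end{proof}

For $n\ge3$ we apply Section \ref{sec:split} with $O=O_2$ and $W=G$. By \eqref{eq:S}, $\tau_G$ is the restriction of $m_1$ to $S$, so it has finite mass. For $V=U_2\setminus\ol G$, formulas \eqref{eq:T} and \eqref{eq:complement} give
\begin{equation}\label{eq:V}
a_V(u_2,\psi)=(m_2-T_G)(\psi)-\int_S\psi\cdot dm_1,\qquad\psi\in C_c^\infty(\Omega;\R^d).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
The case $n=2$ is Proposition \ref{prop:plane}. For $n\ge3$ every chart is regular, so $|T_G|\le C|m_2|$ by Proposition \ref{prop:dominated}. Since these measures are scalar, $m_2-T_G=\theta m_2$ for a bounded Borel function $\theta$. By \eqref{eq:V} and Lemma \ref{lem:energy}, $V=\emptyset$ and $O_1=O_2$.
\end{proof}

\section{The inverse problem for the elasticity system}\label{sec:lame}

For vector measures domination is not enough, since $T_G$ must also be parallel to $m_2$. This is where tangent planes enter. Let $\cN$ be the set of points of $\p O_1\cap\p O_2$ at which at least one of the two boundaries has no tangent plane. It is a Borel set, and $\cH^{n-1}(\cN)=0$ by Rademacher's theorem.

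\begin{proposition}\label{prop:criterion}
Let $n\ge3$, let $\lambda$ be H\"older continuous, and let $f\notin\cR$. Two Lipschitz obstacles with the same traction on $\Gamma$ coincide in each of the following cases:
\begin{enumerate}
\item[(i)] $n=3$, and the restrictions of $|m_1|$ and $|m_2|$ to $\cN$ are mutually singular;
\item[(ii)] $\p O_2$ is $C^1$ q.e., and $|m_2|(\cN)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V=U_2\setminus\ol G$. Let $Z$ be the compact set of points of $\p O_2$ which lie in the neighborhood $B_0$ of no regular chart. By Lemma \ref{lem:regular}, $Z$ is empty in case (i) and has zero capacity in case (ii). In $\Omega\setminus Z$, Proposition \ref{prop:dominated} shows that $T_G$ is a measure, absolutely continuous with respect to $|m_2|$.

We first show that $T_G$ vanishes on $\cN\setminus Z$. This is clear in case (ii). In case (i), exchange the roles of the obstacles to obtain a measure $T_G'$ on $\p O_1$ with $|T_G'|\le C|m_1|$. Since $u_1=u_2$ in $G$, \eqref{eq:T} gives
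\[
T_G+m_1|_{\p G\cap U_2}=T_G'+m_2|_{\p G\cap U_1}.
\]
Hence $T_G=T_G'$ on $\p O_1\cap\p O_2$. On $\cN$ this measure is dominated by two mutually singular measures, so it vanishes there.

Next we show that q.e.\ point $y\in\p O_2\setminus\cN$ lies in $\Tan(G)\cup\Tan(V)$. By Lemma \ref{lem:transversal}, we may assume that $y\notin\p O_1$ or that the two tangent planes at $y$ coincide. In a chart for $O_2$ we then have $t=o(|x'-y'|)$ as $x\to y$ along $\p O_1$. So for each $j$, the connected set
\[
\{x\in Q(y,r):t>|x'-y'|/j\}
\]
misses $\p O_1$ when $r$ is small. It therefore lies in $G$ or in $V$. Any two of these sets intersect, so the alternative does not depend on $j$. Accordingly $y\in\Tan(V)$ or $y\in\Tan(G)$.

Since $|m_2|$ vanishes on sets of zero capacity, Proposition \ref{prop:cusp} now gives
\[
T_G=1_{\Tan(V)\setminus\cN}\;m_2\quad\text{in }\Omega\setminus Z.
\]
Thus \eqref{eq:V} has the form \eqref{eq:balance}. By Lemma \ref{lem:energy}, $V=\emptyset$ and $O_1=O_2$.
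\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elastic}]
Case (a) is Proposition \ref{prop:plane}. In cases (b) and (c) the set $\cN$ has zero capacity. Hence $|m_2|(\cN)=0$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{remark}
If $O_2$ and the coefficients are as in \cite{HLLOZ}, then $u_2$ is $H^2$ near $\p O_2$ by \cite{Kin}. So $m_2$ is absolutely continuous with respect to $\cH^{n-1}$, and Proposition \ref{prop:criterion}(ii) applies. Thus, in every dimension, each $f\notin\cR$ determines a smooth obstacle among all Lipschitz obstacles.
\end{remark}

\section{Unique solvability for generic data}\label{sec:generic}

In this section $n\ge2$, the coefficients are smooth, and $O=O_2$ is fixed. Write $u_f$ for the solution of \eqref{eq:elastic}. We show that for generic $f$ there is no hypersurface inside $U$ on which $u_f$ satisfies the contact conditions. For a solution $w$ in $U$, with $\sigma=\sigma(w)$, put
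\begin{equation}\label{eq:pq}
p=\det(\sigma w,\sigma^2w,\dots,\sigma^nw),\qquad q=(\sigma w)\cdot\nabla p,\qquad\Sigma(w)=\{x\in U:p=q=0\}.
\end{equation}

\begin{lemma}\label{lem:surface}
Suppose that $O_1$ gives the same traction on $\Gamma$ as $O_2$ for the datum $f$, and that $S\ne\emptyset$. Then $\cH^{n-1}(\Sigma(u_f))>0$.
\end{lemma}

\begin{proof}
Let $u=u_f$ and $\sigma=\sigma(u)$, and let $\nu$ be the outward normal of $U_1$. Since $u$ is smooth near $S$, Lemma \ref{lem:S} gives $m_1=\sigma\nu\,\cH^{n-1}$ on $S$, and $\sigma u\cdot\nu=0$ a.e.\ on $S$. The normal is only measurable, so tangent fields are not available as test functions. We use cones of normals instead.

Fix $x\in S$. For small $r$, let $K_r$ be the closed convex cone generated by the essential range of $\nu$ on $S\cap B(x,r)$. Suppose that $b\cdot\xi\le0$ for all $\xi\in K_r$. Then $u_1+\varphi b$ is admissible for $0\le\varphi\in C_c^\infty(B(x,r))$, so $b\cdot\sigma\nu\ge0$ a.e.\ on $S\cap B(x,r)$. Using a countable dense set of such $b$ and the bipolar theorem, we get $-\sigma\nu\in K_r$ a.e.\ there. In a chart $-\nu_n\ge c>0$. Hence, by convexity and the smoothness of $u$,
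\[
\dist(-\sigma(x)\xi,K_r)+|\sigma(x)u(x)\cdot\xi|\le Cr|\xi|,\qquad\xi\in K_r.
\]
The cone $K=\bigcap_rK_r$ is nonzero by compactness. Letting $r\to0$, we see that $-\sigma(x)K\subset K$ and that $\sigma(x)u(x)$ is orthogonal to $K$. Since $\sigma(x)$ is symmetric, all the vectors $\sigma(x)^ju(x)$, $j\ge1$, are orthogonal to $K$. Thus $p(x)=0$.

We have shown that $p=0$ on $S$. So $\nabla p$ is a multiple of $\nu$ a.e.\ on $S$, and therefore $q=0$ a.e.\ on $S$. Finally $\cH^{n-1}(S)>0$, because $S$ is open in $\p O_1$.
\end{proof}

Let $v_f$ be the solution with $v_f=f$ on $\p\Omega$ and zero traction on $\p O$. It depends linearly on $f$.

\begin{lemma}\label{lem:lipschitz}
The difference $z_f=u_f-v_f$ satisfies $\|z_f-z_{f'}\|_{H^1(U)}\le C\|v_{f-f'}\|_{H^{1/2}(\p O)}$.
\end{lemma}

\begin{proof}
Let $k_f\in H$ be the image of $v_f|_{\p O}$ under a bounded linear extension operator. Let $\Pi$ be the projection, for the inner product $a_U$, onto the closed convex cone of admissible elements of $H$. For $z\in H$, the energy of $v_f+z$ is $a_U(v_f,v_f)+a_U(z,z)$. Moreover $v_f+z$ is admissible if and only if $k_f+z$ is. Hence $z_f=\Pi k_f-k_f$, and $\Pi$ is $1$-Lipschitz.
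\end{proof}

The values at $x$ of $w$, $\nabla w-\nabla w^T$, $\sigma(w)$ and $\nabla\sigma(w)$ are linear coordinates on the space of $2$-jets at $x$. Indeed, $\varepsilon\mapsto\sigma$ is invertible, and $\p_i\p_jw_k=\p_i\varepsilon_{jk}+\p_j\varepsilon_{ik}-\p_k\varepsilon_{ij}$. Denote this coordinate vector by $j_xw$. The equation $\dv\sigma=0$ defines a subspace $J$, which does not depend on $x$. The quantities $p,q$ in \eqref{eq:pq} are smooth functions of $(x,j_xw)\in U\times J$.

\begin{lemma}\label{lem:runge}
For each $x_0\in U$, the pairs $(j_{x_0}v_h,\,v_h|_{\p O})$, $h\in H^{1/2}(\p\Omega;\R^n)$, are dense in $J\times H^{1/2}(\p O;\R^n)$.
\end{lemma}

\begin{proof}
Write $\mathcal L=-\dv\sigma$. Suppose that $(\ell,g)\in J^*\times H^{-1/2}(\p O)$ annihilates all these pairs. Extend $\ell$ to a distribution $F$ of order at most $2$ supported at $x_0$. A parametrix provides a distribution $w_0$, compactly supported in $U$ and smooth away from $x_0$, such that $F-\mathcal Lw_0\in C_c^\infty(U)$. Define $w_1\in H$ by
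\[
a_U(w_1,\psi)=\langle F-\mathcal Lw_0,\psi\rangle+\langle g,\psi|_{\p O}\rangle,\qquad\psi\in H.
\]
Let $h$ be a smooth field supported near $\p\Omega$. Taking $\psi=v_h-h$ and using $\mathcal Lv_h=0$, we get $a_U(w_1,v_h-h)=0$. Also $a_U(w_1,v_h)=0$, because $w_1\in H$. So $a_U(w_1,h)=0$, that is, $w_1$ has zero Cauchy data on $\p\Omega$.

The sum $w=w_0+w_1$ solves $\mathcal Lw=F$. By unique continuation it vanishes in the connected set $U\setminus\{x_0\}$. In particular $w_1=0$ near $\p O$, so $g=0$. By ellipticity, $\mathcal L$ raises the order of a nonzero distribution supported at a point by exactly two. Hence $w=c\,\delta_{x_0}$ and $F(\psi)=c\cdot\mathcal L\psi(x_0)$. Thus $\ell=0$ on $J$, and the Hahn--Banach theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Fix $x_0\in U$ and a closed ball $B\subset U$ centered at $x_0$. By Lemma \ref{lem:lipschitz} and interior estimates,
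\[
\sup_{x\in B}|j_x(z_f-z_{f'})|\le C_0\|v_{f-f'}\|_{H^{1/2}(\p O)}.
\]
Applying Lemma \ref{lem:runge} to a basis of $J$, we find a linear map $h:J\to H^{1/2}(\p\Omega;\R^n)$ with
\[
|j_{x_0}v_{h(\xi)}-\xi|+C_0\|v_{h(\xi)}\|_{H^{1/2}(\p O)}\le|\xi|/4.
\]
Shrink $B$ so that $|j_xv_{h(\xi)}-j_{x_0}v_{h(\xi)}|\le|\xi|/4$ on $B$. For any $f$, the map $\Psi(x,\xi)=j_xu_{f+h(\xi)}$ then satisfies
\[
|\Psi(x,\xi)-\Psi(x,\xi')-(\xi-\xi')|\le|\xi-\xi'|/2,\qquad x\in B.
\]
It is also Lipschitz in $x$, uniformly for bounded $\xi$. So $(x,\xi)\mapsto(x,\Psi(x,\xi))$ is bi-Lipschitz on bounded subsets of $B\times J$. By Lemma \ref{lem:jets}, the set
\[
\{(x,\xi)\in B\times J:x\in\Sigma(u_{f+h(\xi)})\}
\]
has zero $\cH^{n-1+\dim J}$ measure. By Eilenberg's inequality \cite[Theorem 7.7]{Mat}, its slice at $\xi$ is $\cH^{n-1}$-null for a.e.\ $\xi$. Hence
\[
\mathcal G_B=\{f:\cH^{n-1}(\Sigma(u_f)\cap B)=0\}
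\]
is dense. The functions $p,q$ depend continuously on $f$, uniformly on $B$. So an open set containing $\Sigma(u_f)\cap B$ also contains $\Sigma(u_{f'})\cap B$ for $f'$ near $f$. Consequently, for each $k$, the set of $f$ for which $\Sigma(u_f)\cap B$ has $(n-1)$-dimensional Hausdorff content less than $1/k$ is open. Thus $\mathcal G_B$ is a $G_\delta$ set.

Cover $U$ by countably many such balls, and let $\mathcal G=\bigcap_B\mathcal G_B\setminus\cR$. By Baire's theorem this is a dense $G_\delta$ set. Let $f\in\mathcal G$, and let $O_1$ give the same traction on $\Gamma$ as $O_2=O$. By Lemma \ref{lem:surface}, $S=\emptyset$. Since $U_2$ is connected, this means that $G=U_2$. Lemma \ref{lem:energy}(i) gives $O_1=O_2$.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{lem:transversal}
Let $n\ge3$. The set of points of $\p O_1\cap\p O_2$ at which the two boundaries have distinct tangent planes has zero capacity.
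\end{lemma}

\begin{proof}
Fix a countable dense family of $(n-2)$-dimensional subspaces $P$, with orthogonal projections $\pi_P$. If $y$ is such a point, then each $x\in\p O_1\cap\p O_2$ is within $o(|x-y|)$ of the intersection of the two tangent planes. So there are $P$ and an integer $k$ such that
\[
|x-y|\le2|\pi_P(x-y)|\quad\text{for all }x\in\p O_1\cap\p O_2\cap B(y,1/k).
\]
For fixed $P$ and $k$, the points $y$ with this property in a ball of diameter less than $1/k$ form a Lipschitz image of a bounded subset of $P$. The whole set therefore has $\sigma$-finite $\cH^{n-2}$ measure, and so it has zero capacity \cite[Section 4.7]{EG}.
\end{proof}

\begin{lemma}\label{lem:jets}
The subset $\{p=q=0\}$ of $U\times J$ has Hausdorff codimension at least two.
\end{lemma}

\begin{proof}
Write $p=P(w,\sigma)$. Symmetric matrices with a repeated eigenvalue form a set of codimension two. Elsewhere $\sigma$ has locally smooth eigenvalues $s_i$ and orthonormal eigenvectors $e_i$, and Vandermonde's formula gives
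\[
P=\pm\prod_is_i\,\prod_i(w\cdot e_i)\,\prod_{i<j}(s_j-s_i).
\]
The $2n$ functions $s_i$, $w\cdot e_i$ have independent differentials. So the set where two of them vanish has codimension two.

At the remaining zeros of $P$ exactly one of these functions vanishes. There $X=\sigma w\ne0$, since $n\ge2$. Also $\p_\sigma P\ne0$, as one sees by varying $s_i$ if $s_i=0$, or by rotating $e_i$ towards another eigenvector if $w\cdot e_i=0$. Now
\[
q=\p_wP\,(\p_Xw)+\p_\sigma P\,(\p_X\sigma),
\]
and only the last term depends on the coordinate $\nabla\sigma$. Under the constraint $\dv\sigma=0$, the derivative $\p_X\sigma$ can still be any symmetric matrix. To see this, take $X$ along the first axis and prescribe $\p_1\sigma$. Choose a symmetric $\p_2\sigma$ whose second column is minus the first column of $\p_1\sigma$, and set the other derivatives to zero. Thus $q$ has a nonzero derivative in a variable on which $p$ does not depend, while $dp\neq0$. Near such a point $\{p=q=0\}$ is a manifold of codimension two.
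\end{proof}

\end{document}
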